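# Can a first-order spin-Peierls transition explain the weak field dependence in α′-NaV₂O₅?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a nonperturbative inequality between the entropy and the susceptibility of the dimerized Heisenberg chain in its scaling limit. At every temperature and dimerization, the fractional loss of entropy is at most 1.053 times the fractional loss of susceptibility. This constant is within 5.3% of the best possible one. Consequently, a transition out of the uniform state with purely magnetic entropy has a quadratic field coefficient $a>0.288$, whatever its order and whatever the static lattice potential. Within this model, the small coefficient measured in α′-NaV₂O₅ requires most of the transition entropy to be nonmagnetic.

## I. Introduction

Near 34 K, α′-NaV₂O₅ distorts and opens a spin gap. Köppen *et al.* [1] resolved this ordering into a continuous transition at $T_2$ and a first-order one at $T_1$. A field of 8 T lowered the onset of the former by 0.36 K, but $T_1$ by only 0.13 K. They inferred that a second mechanism interferes with the spin-Peierls (SP) transition.

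Later work found charge ordering [2], which was proposed as the origin of the double transition [3]. Schnelle *et al.* [4] saw a single anomaly with a weak field dependence. Writing

$$\frac{T_c(h)-T_c(0)}{T_c(0)}=-a\left(\frac{h}{2T_c(0)}\right)^2+\dots,\qquad h=g\mu_BB,\quad k_B=1,\tag{1}$$

Bompadre *et al.* [5] obtained $a=0.072(8)$ from fields up to 30 T. Johnston *et al.* [6] combined calorimetry with numerical chain thermodynamics. They attributed at least 77% of the entropy of the transition and its fluctuations to lattice or charge degrees of freedom.

The field shifts have been compared with the Hartree-Fock value $a=0.44$ [7] or with Cross's value $0.36$ [8]. Both describe an instability toward an *infinitesimal* distortion. Neither applies when the dimerization jumps. Orignac and Chitra [9] treated finite dimerization by the thermodynamic Bethe ansatz, but we know of no bound on $a$ for a first-order transition. It has therefore remained possible that a discontinuous SP transition is much less sensitive to a field than a continuous one.

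In this paper we exclude that possibility within the standard continuum theory, and turn the field shift into a bound on the magnetic share of the latent heat.

## II. Model

We set $\hbar$ and the spin velocity $v$ to one. The scaling limit of a chain with static alternation is the sine-Gordon theory [9,10],

$$\mathcal A=\int d^2z\left[\tfrac12(\nabla\phi)^2-\lambda\cos\gamma\phi\right],\qquad z=(x,\tau),\quad 0\le\tau<\beta=1/T.\tag{2}$$

Here $\lambda$ is proportional to the alternation, the cosine is normal-ordered at a fixed scale, and the magnetization density is $(\gamma/2\pi)\partial_x\phi$. The Heisenberg chain has $\gamma^2=2\pi$. Sections III and IV hold for all $0<\gamma^2<4\pi$.

At $\lambda=0$ the entropy and susceptibility per unit length are $S_0=\pi T/3$ and $\chi_0=\gamma^2/4\pi^2$. Define

$$\sigma=1-S/S_0,\qquad \eta=1-\chi/\chi_0 .$$

Our main result is that, for all $T>0$ and all $\lambda$,

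$$\boxed{\ \sigma\le C\,\eta,\qquad C=1.053.\ }\tag{3}$$

This is a lower bound on the entropy. Subluminality of sound gives the complementary upper bound $S\le S_0$ [11].

We take as given the following standard properties of the thermal field theory (2).

1. Fields commute at spacelike separation, and their correlators have the usual thermal spectral representation.
2. The theory is reflection positive in $x$.
3. Its expansion in $\lambda$ is a neutral Coulomb gas, ultraviolet finite for $\gamma^2<4\pi$ [12], whose correlations decay exponentially along the chain.

We make no further approximation in deriving (3). We use units with $\beta=2\pi$, so that the Matsubara frequencies are the integers $m$.

## III. Susceptibility

Let $G_m(q)$ be the Euclidean propagator of $\phi$, and let

$$G_R(\omega,q)=i\int_0^\infty dt\int dx\,e^{i\omega t-iqx}\langle[\phi(t,x),\phi(0)]\rangle .$$

By property 1, $G_R$ is analytic for $\operatorname{Im}\omega>|\operatorname{Im}q|$. It is even in $q$, and $G_m(q)=G_R(im,q)$ for $m\ge1$.

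Treating $x$ as time, property 2 gives

$$G_m(q)=\int\frac{d\nu_m(s)}{s+p^2},\qquad p^2=q^2+m^2,\tag{4}$$

with positive measures $\nu_m=\nu_{-m}$. The screening masses are $E=\sqrt{m^2+s}$. Analyticity for $|\operatorname{Im}q|<|m|$ restricts the support to $s\ge0$. We write $\langle\cdot\rangle_m$ for integration against $\nu_m$.

Next introduce $D(z)=\lambda^2\langle\sin\gamma\phi(z)\sin\gamma\phi(0)\rangle$. The Schwinger-Dyson equation is

$$G_m(q)=\frac1{p^2}-\frac{\bar s}{p^4}+\frac{\gamma^2D_m(q)}{p^4},\qquad \bar s=\lambda\gamma^2\langle\cos\gamma\phi\rangle ,$$

where $D_m(q)$ is the Fourier transform of $D$. Since $D(z)=O(|z|^{-\gamma^2/2\pi})$ is integrable, $D_m(q)\to0$ as $q\to\infty$. Comparing with (4), we find for every $m$

$$\langle1\rangle_m=1,\qquad\langle s\rangle_m=\bar s,\qquad \gamma^2D_m(q)=\Big\langle\frac{s^2}{s+p^2}\Big\rangle_m.\tag{5}$$

The susceptibility is $\chi=\chi_0\lim_{q\to0}q^2G_0(q)$. Thus $\chi/\chi_0$ is the weight of $\nu_0$ at $s=0$, and

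$$\eta=\nu_0(s>0).\tag{6}$$

The susceptibility involves only $m=0$, whereas the entropy involves all $m$. The link between them is that, for every $\kappa>0$,

$$F_0(\kappa)\ge F_1(\kappa)\ge F_2(\kappa)\ge\dots,\qquad F_m(\kappa)=\Big\langle\frac1{s+\kappa}\Big\rangle_m.\tag{7}$$

The ingredients of (7) are known: the Leontovich relation and its positivity consequences [13], and thermal dispersion relations at fixed virtuality [14]. We give the argument in the form needed here.

Let $\rho=\operatorname{Im}G_R/\pi$ at real arguments, so that $\omega\rho\ge0$. For $|c|<1$, the step function $\theta(t)$ equals $\theta(t-cx)$ on the support of the commutator. Hence, for real $k$ and $\operatorname{Im}\zeta>0$,

$$G_R(\zeta,k+c\zeta)=\int d\omega\,\frac{\rho(\omega,k+c\omega)}{\omega-\zeta}.$$

On the spacelike line $t=cx$, the canonical commutation relations give $\int\rho\,d\omega=0$ and $\int\omega\rho\,d\omega=(1-c^2)^{-1}$. Therefore

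$$\zeta\,G_R(\zeta,k+c\zeta)=\int d\omega\,\frac{\omega\rho(\omega,k+c\omega)}{\omega-\zeta},$$

which has a nonnegative imaginary part. Every point of the analyticity domain has the form $(\zeta,k+c\zeta)$. So $\operatorname{Im}(\omega G_R)\ge0$ throughout that domain.

Now set $q^2=\omega^2+\kappa$ with $\operatorname{Im}\omega>0$. This curve lies in the domain, because

$$2(\operatorname{Im}q)^2=|\omega^2+\kappa|-\operatorname{Re}\omega^2-\kappa<|\omega^2|-\operatorname{Re}\omega^2=2(\operatorname{Im}\omega)^2 .$$

Thus $\Gamma(\omega)=G_R(\omega,\sqrt{\omega^2+\kappa})$ is analytic and $\operatorname{Im}(\omega\Gamma)\ge0$. Moreover, $\Gamma(iy)$ is real. The Herglotz representation of $\omega\Gamma$ then gives

$$\Gamma(iy)=c_0+\int\frac{d\varsigma(\omega)}{\omega^2+y^2},\qquad c_0\ge0,\quad d\varsigma\ge0,$$

which is nonincreasing in $y>0$.

For $m\ge1$, continuation of (4) gives $\Gamma(im)=F_m(\kappa)$. To include $m=0$, we use the thermal spectral representation, which gives $G_R(iy,q)\le G_0(q)$ for real $q\ne0$. Hence $\Gamma(i0^+)\le G_0(\sqrt\kappa)=F_0(\kappa)$. This proves (7).

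## IV. Entropy

We first express $\sigma$ through the measures $\nu_m$. The Coulomb gas has charges $e_j=\pm1$, fugacity $\lambda/2$ and Boltzmann factor

$$\exp\Big[\frac{\gamma^2}{2\pi}\sum_{i<j}e_ie_jV(z_i-z_j)\Big],\qquad V=\ln\Big|\frac\beta\pi\sinh\frac{\pi(x+i\tau)}\beta\Big|.$$

Its charge correlation at distinct points is $-D(z)$. On a length $L$, the logarithm of its partition function is $L\beta P+o(L)$. Here $P=f(0)-f(\lambda)$, and $f$ is the free energy density of the chain.

Stretch $L$ and all $x_j$ by $1+\epsilon$, and $\beta$ and all $\tau_j$ by $1-\epsilon$. To first order the integration measure is unchanged, while $V$ changes by $\epsilon w$ with $w=2x\,\partial_xV-1$. It follows that

$$\beta\,\partial_\beta P=\frac{\gamma^2}{4\pi}\int d^2z\,D\,w .$$

We have $S_0-S=\beta^2\partial_\beta P$, and $S_0=1/6$ in our units. Hence $\sigma=3\gamma^2\int d^2z\,Dw$.

The two factors have the Fourier series

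$$w=-1+|x|\sum_{m\in\mathbb Z}e^{-|m||x|+im\tau},\qquad \gamma^2D=\frac1{2\pi}\sum_{m\in\mathbb Z}e^{im\tau}\Big\langle\frac{s^2e^{-E|x|}}{2E}\Big\rangle_m,$$

where the second follows from (5). On integration, the constant in $w$ contributes $-\langle s\rangle_0$. Mode $m$ contributes $\langle s^2/[E(E+|m|)^2]\rangle_m$. We obtain the exact sum rule

$$\frac\sigma3=\langle\sqrt s-s\rangle_0+2\sum_{m\ge1}\langle u(m,s)\rangle_m,\tag{8}$$

where

$$u(y,s)=\frac{(E_y-y)^2}{E_y},\qquad E_y=\sqrt{y^2+s}.$$

The ordering (7) cannot be applied to (8) term by term, because $u$ is not a positive superposition of the functions $1/(s+\kappa)$. We therefore bound $u$ by a difference of functions that are such superpositions, up to terms fixed by (5). Put

$$d=\frac1{\sqrt{12}},\qquad y_m=m-\tfrac12+d,$$

and

$$R(y,s)=\int_y^\infty u(y',s)\,dy'+d\,u(y,s)=\tfrac12(E_y-y)^2+d\,u(y,s)\ge0.$$

This function has two properties.

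**(i) For $m\ge1$ and $s\ge0$,**

$$u(m,s)\le R(y_m,s)-R(y_{m+1},s).\tag{9}$$

Two integrations by parts show that the right side minus the left side equals

$$\int_{d-1/2}^{d+1/2}K(x)\,u''(m+x,s)\,dx,\qquad K(x)=\tfrac12\left[(\tfrac12-|x|)^2-d^2\right].$$

Primes denote derivatives in the first argument. On this interval, $K\ge0$ to the left of $x_*=\frac12-d$ and $K\le0$ to its right. Its integral is $\frac1{24}-\frac{d^2}2=0$, so we may subtract the constant $u''(m+x_*,s)$ from $u''$. Since $u''(y,s)=3s^2/E_y^5$ is nonincreasing in $y\ge 0$, the resulting integrand is nonnegative. This proves (9).

**(ii) For $y>d$, the average $\langle R(y,s)\rangle_m$ is nonincreasing in $m\ge0$.**

Rearranging the definition gives

$$R=\frac s2-(y-d)(E_y-y)+d\,y^2\Big(\frac1{E_y}-\frac1y\Big).\tag{10}$$

The Stieltjes representations of the square root and its inverse turn this into

$$R=\frac s2+\frac1\pi\int_{y^2}^\infty d\kappa\left[(y-d)\sqrt{\kappa-y^2}+\frac{d\,y^2}{\sqrt{\kappa-y^2}}\right]\Big(\frac1{s+\kappa}-\frac1\kappa\Big).$$

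The weight in square brackets is positive. Averaging over $\nu_m$ replaces $s$ by $\bar s$ in the first term and $1/(s+\kappa)$ by $F_m(\kappa)$ in the integral. Property (ii) now follows from (7).

Applying first (i) and then (ii), we obtain a telescoping sum:

$$\sum_{m=1}^N\langle u(m,s)\rangle_m\le\sum_{m=1}^N\Big[\langle R(y_m,s)\rangle_{m-1}-\langle R(y_{m+1},s)\rangle_m\Big]\le\langle R(y_1,s)\rangle_0 .$$

Let $N\to\infty$ and insert this into (8). Using (10), $y_1-d=\frac12$ and $y_1(1-2d)=\frac13$, we find

$$\sigma\le\langle\Theta\rangle_0,\qquad \Theta(s)=1+3\left[\sqrt s-E_{y_1}+\frac{2d\,y_1^2}{E_{y_1}}\right].\tag{11}$$

The function $\Theta$ vanishes at $s=0$. To find its maximum, put $\xi=(E_{y_1}-\sqrt s)/y_1\in(0,1]$. Then

$$\Theta=1+3y_1\,\xi\left[\frac{4d}{1+\xi^2}-1\right].$$

The only stationary point satisfies $(1+\xi^2)^2=4d(1-\xi^2)$, that is, $\xi^2=0.04830$. There $\Theta$ takes its maximum value $1.0528$. Hence $\sigma\le1.053\,\nu_0(s>0)$, and (6) gives (3). ∎

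No constant below 1 is possible in (3). When the gap greatly exceeds $T$, both $S$ and $\chi$ vanish exponentially, so $\sigma/\eta\to1$.

The opposite limit provides a check. For the Heisenberg chain at order $\lambda^2$, we have $D\propto1/|\sinh[(x+i\tau)/2]|$. The measure $\nu_0$ then has atoms at $\sqrt s=2n+\frac12$, $n\ge0$, with weights proportional to

$$\left[\frac{(2n-1)!!}{(2n)!!}\right]^2\Big(2n+\frac12\Big)^{-3}.$$

Since $P\propto\beta$ at this order, $\sigma=3\bar s$, and the weights give $\sigma/\eta=0.819$. The bound (11) gives $\sigma/\eta\le0.853$.

## V. Discussion

We now take $\gamma^2=2\pi$ and couple the chains to the crystal. Let $X$ collect the static, homogeneous nonmagnetic coordinates, such as displacements, strains and charge order. The Gibbs potential is

$$\mathcal G(T,h)=\min_X\big[\Phi(X,T)+f(\lambda(X),T,h)\big].$$

The field-independent function $\Phi$ is arbitrary. It may be anharmonic and may have several minima.

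Consider a first-order transition from uniform to dimerized chains, with the same $v$ in both phases. Let $\Delta S>0$ be the total entropy jump. Its magnetic part is $\Delta S_{\rm spin}=S_0\sigma$, and the susceptibility drops by $\Delta\chi=\chi_0\eta$. The Clausius-Clapeyron equation gives

$$\frac{dT_c}{d(h^2)}=-\frac{\Delta\chi}{2\Delta S},\qquad\text{so}\qquad a=\frac{2T_c\,\Delta\chi}{\Delta S}.$$

Since $2T\chi_0/S_0=3/\pi^2$, inequality (3) yields

$$\boxed{\ a\ \ge\ \frac{3}{C\pi^2}\,\frac{\Delta S_{\rm spin}}{\Delta S},\qquad \frac{3}{C\pi^2}>0.288.\ }\tag{12}$$

For a continuous transition the same argument applies to the leading terms in the order parameter. With purely magnetic entropy, the ratio $0.819$ found above gives $a=0.371$, close to Cross's quoted value.

If $\Phi$ carries no entropy, (12) gives $a>0.288$ for a jump of any size. A potential with two minima, tuned so that the gap below the transition greatly exceeds $T_c$, gives $a\to3/\pi^2=0.304$. The smallest possible coefficient therefore lies between 0.288 and 0.304. A discontinuity alone can reduce $a$ by less than a quarter of its continuous value.

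Two of the assumptions can be relaxed.

- If strain changes the velocity to $v'$ in the ordered phase, then $S_0$ and $\chi_0$ both scale by $v/v'$. Inequality (3) gives $\Delta S_{\rm spin}/S_0\le C\,\Delta\chi/\chi_0+0.053\,(v/v'-1)$.
- If the upper phase is already dimerized, with deficits $\sigma_1$ and $\eta_1$, the additional term is instead $C\eta_1-\sigma_1$. For weak dimerization this is approximately $0.23\,\eta_1$.

These corrections matter only when they are comparable with $\Delta\chi/\chi_0$.

We can now return to the experiments. For $g=1.972$, $B=8$ T and $T_1=33$ K, a purely magnetic transition out of the uniform state must shift by at least 0.245 K at quadratic order. Köppen *et al.* found $0.13\pm0.10$ K, corresponding to $a=0.15\pm0.12$. The central value requires at least 47% of the latent heat to be nonmagnetic. Equation (12) thus supplies the missing step in their inference of a second mechanism, although their error bar makes that evidence marginal.

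The high-field value $a=0.072(8)$ is far more restrictive. It limits the magnetic share to 25%, or to 28% at the upper end of the error bar. This conclusion needs no calorimetric background, no value of the exchange and no knowledge of the order of the transition. It is consistent with the independent estimate of Ref. [6], which also counts the entropy of fluctuations.

These percentages are statements within the model. The scaling limit omits the marginal interaction, which changes the susceptibility of the uniform chain by roughly 10% at this temperature [15]. We have also omitted interchain exchange and fluctuations of $X$, and Ref. [6] reports such fluctuations above $T_c$. Our argument does not decide whether the crystal has one transition or two. We have not determined whether (3) holds with $C=1$.

In conclusion, causality and positivity limit the entropy that a dimerizing chain can lose for a given loss of susceptibility. The resulting bound on the field shift is nearly optimal and holds for first-order as well as continuous transitions. Within the continuum adiabatic theory, the weak field dependence of α′-NaV₂O₅ cannot be explained by a discontinuous SP transition of purely magnetic entropy.

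## References

1. M. Köppen *et al.*, Phys. Rev. B **57**, 8466 (1998); cond-mat/9710183.
2. T. Ohama *et al.*, Phys. Rev. B **59**, 3299 (1999).
3. P. Thalmeier and P. Fulde, Europhys. Lett. **44**, 242 (1998).
4. W. Schnelle, Yu. Grin and R. K. Kremer, Phys. Rev. B **59**, 73 (1999).
5. S. G. Bompadre *et al.*, cond-mat/9911298.
6. D. C. Johnston *et al.*, Phys. Rev. B **61**, 9558 (2000); cond-mat/0003271.
7. L. N. Bulaevskii, A. I. Buzdin and D. I. Khomskii, Solid State Commun. **27**, 5 (1978).
8. M. C. Cross, Phys. Rev. B **20**, 4606 (1979).
9. E. Orignac and R. Chitra, Phys. Rev. B **70**, 214436 (2004); cond-mat/0407561.
10. M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979).
11. L. V. Delacrétaz, A. L. Fitzpatrick, E. Katz and M. T. Walters, arXiv:2105.02229.
12. J. Fröhlich, Commun. Math. Phys. **47**, 233 (1976).
13. M. A. Leontovich, Sov. Phys. JETP **13**, 634 (1961); P. Creminelli, O. Janssen, B. Salehian and L. Senatore, arXiv:2405.09614.
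14. H. B. Meyer, arXiv:1807.00781; M. Cè *et al.*, arXiv:2112.00450.
15. S. Eggert, I. Affleck and M. Takahashi, Phys. Rev. Lett. **73**, 332 (1994).
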